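\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{con}[equation]{Construction}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\Mc}{\mathcal M}
\newcommand{\bO}{\mathbf O}
\newcommand{\cat}{\mathbf{cat}}
\newcommand{\sset}{\mathbf{sset}}
\newcommand{\Mod}{\textup{-mod}}

\title{Categories, mapping cones and orbispaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P91, 18N40}
\keywords{Category, orbispace, Thomason model structure, mapping cone}

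\begin{document}

\begin{abstract}
Schwede proved that small categories carry a proper `global' model structure which is Quillen equivalent to orbispaces, and that finite groups can be replaced in this result by any set of strongly connected test categories. We give a short proof. Attaching a generating cell to a category produces a double mapping cylinder, and such cylinders commute with functor categories out of strongly connected categories. The model structure and the Quillen equivalence then follow from the same induction over cells. The proof uses neither Dwyer maps nor Thomason's model structure, which it recovers as a special case, and it needs no finiteness hypothesis.
\end{abstract}

\maketitle

\section*{Introduction}

A small category $C$ has more homotopical content than its nerve. For each finite group $G$ there is the category $GC$ of $G$-objects in $C$, and the nerves of all these categories assemble into an orbispace in the sense of Gepner and Henriques \cite{GH}. Schwede \cite{Sch} proved that this construction is an equivalence of homotopy theories. The functors that induce weak equivalences on $G$-objects for all $G$ are the weak equivalences of a proper, cofibrantly generated model structure on small categories, and this model structure is Quillen equivalent to orbispaces. His result is in fact more general: the groups may be replaced by any set $\Mc$ of strongly connected categories. We reprove it in this generality as Theorem \ref{thm:main}.

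The difficulty is that pushouts of categories are hard to compute, and neither nerves nor functor categories preserve them. Schwede controls them through the theory of Dwyer maps. He uses a general formula for pushouts along such maps, their closure properties, and Thomason's theorem on the nerves of these pushouts \cite{Th80}. He also takes as input Thomason's model structure and the theorem of Fritsch and Latch \cite{FL} that the unit of Thomason's adjunction is a weak equivalence.

None of this is needed, because the pushouts that matter have a very simple form. The twice subdivided simplex is a cone on its boundary, with a collar. So the category obtained from $C$ by attaching a cell is a mapping cone: it consists of $C$, a collar and an apex, and all morphisms between different parts point into the collar. A functor from a strongly connected category must land in one of the three parts. Its domain therefore sees just another double mapping cylinder, and the nerve of such a cylinder is a homotopy pushout for elementary reasons. This is Theorem \ref{thm:cell}. It implies that attaching corresponding cells to a category and to a simplicial presheaf preserves a weak equivalence between them (Proposition \ref{prop:compare}), which gives both the model structure and the Quillen equivalence. Horns need no separate analysis. The only homotopy theory we import is that of simplicial sets and simplicial presheaves, Kan's functor $\Ex$, and the transfer theorem for model structures.

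The ingredients have precedents. The description of the twice subdivided simplex as a cone is due to Meier and Ozornova \cite[Section 4]{MO}, who use it to study fibrant categories. Schwede notes in \cite[Example 2.6]{Sch} that functor categories out of strongly connected categories commute with Grothendieck constructions over posets, although his proof does not use this. What we add is the observation that cell attachments are themselves such Grothendieck constructions, so that these two remarks can replace the theory of Dwyer maps.

Sections \ref{sec:cells} and \ref{sec:main} contain the proof for general $\Mc$. In Section \ref{sec:groups} we specialize to finite groups, and we read off from the mapping cones Schwede's description of the cofibrant categories in terms of complexes of groups.

\section{Cell attachments as mapping cones}\label{sec:cells}

This section identifies the result of attaching a cell to a small category, and determines its homotopy type as seen by a strongly connected category. The outcome is Theorem \ref{thm:cell}.

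\medskip

We first review earlier work. That small categories and simplicial sets have equivalent homotopy categories is attributed to Quillen in \cite{Ill}. Thomason \cite{Th80} lifted this to model categories, introducing Dwyer maps for the purpose; Cisinski \cite{Cis} repaired the proof of properness. Ara and Maltsiniotis \cite{AM}, following ideas of Grothendieck and Cisinski, axiomatized the argument in terms of sieves and cosieves and extended it to 2-categories. Categories with a group action were treated in \cite{BMOOPY}. Lenz \cite{Lenz} generalized Schwede's theorem to $G$-global homotopy theory. He isolates the formal part of the argument in a transfer criterion, and verifies its hypotheses with equivariant Dwyer maps and Schwede's pushout theorem \cite[Theorem 1.5]{Sch}.

Let $\cat$ and $\sset$ be the categories of small categories and of simplicial sets. The nerve $N:\cat\to\sset$ has a left adjoint $c$, and $cN\cong\Id$. We use the following standard facts about simplicial sets, see \cite{GJ,Hir}.
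\begin{itemize}
\item The Kan--Quillen model structure is proper, and filtered colimits preserve weak equivalences.
\item Pushouts along monomorphisms are homotopy pushouts, as are squares in which two parallel maps are weak equivalences. Homotopy pushouts are stable under pasting and under weak equivalence of squares. In a homotopy pushout, the cobase change of a weak equivalence is a weak equivalence.
\item A map between homotopy pushout squares that is a weak equivalence at the first three corners is a weak equivalence at the last corner (the gluing lemma).
\item The subdivision functor $\Sd$ has a right adjoint $\Ex$ that preserves filtered colimits. There is a natural weak equivalence $K\to\Ex K$ that is the identity on vertices \cite{Kan}. We denote its iterate by $\kappa:K\to\Ex^2K$.
\end{itemize}

\begin{defn}
A category is \emph{strongly connected} if it is non-empty and there is a morphism from any object to any other. A full subcategory $A$ of $B$ is a \emph{sieve} if every morphism of $B$ with target in $A$ has its source in $A$; the dual notion is a \emph{cosieve}.
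\end{defn}

\begin{con}[Double mapping cylinder]\label{con:cyl}
Consider functors between small categories
\[ A\ \xleftarrow{\ f\ }\ B\ \xrightarrow{\ g\ }\ C\ . \]
The category $T=T(f,g)$ contains $A$, $B$ and $C$ as disjoint full subcategories, which we call its \emph{parts}, and it has no other objects. For objects $a\in A$, $b\in B$ and $x\in C$ we put
\[ T(a,b)=A(a,f(b))\qquad\text{and}\qquad T(x,b)=C(x,g(b))\ , \]
and there are no further morphisms. The composite of $\alpha:a'\to a$ in $A$, $\varphi\in T(a,b)$ and $\beta:b\to b'$ in $B$ is $f(\beta)\circ\varphi\circ\alpha$; likewise with $C$ and $g$ in place of $A$ and $f$. Thus $T$ is the contravariant Grothendieck construction of the diagram, a familiar model for its homotopy pushout \cite{Th79}. The parts $A$ and $C$ are sieves in $T$.

The identities of the objects $f(b)$ form a natural transformation with components $\epsilon_b\in T(f(b),b)$. Every morphism $a\to b$ is $\epsilon_b\circ\varphi$ for a unique morphism $\varphi$ of $A$, and similarly for $C$. Hence a functor $T\to E$ is the same as three functors $h_A,h_B,h_C$ from the parts to $E$ together with two natural transformations
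\begin{equation}\label{eq:univ}
h_A\circ f\ \Longrightarrow\ h_B\ \Longleftarrow\ h_C\circ g\ .
\end{equation}
\end{con}

A functor $u:A\to A'$ induces a functor $T(f,g)\to T(uf,g)$. It is given by $u$ on $A$ and on the morphisms from $A$ to $B$, and by the identity elsewhere.

\begin{prop}\label{prop:cyl}
The square
\[ \xymatrix{ A\ar[r]\ar[d]_u & T(f,g)\ar[d]\\ A'\ar[r] & T(uf,g) } \]
is a pushout of categories. For every strongly connected small category $J$, the functor $N\Fun(J,-)$ takes it to a homotopy pushout.
\end{prop}

\begin{proof}
By \eqref{eq:univ}, a functor out of $T(uf,g)$ is the same as a functor out of $T(f,g)$ together with a factorization of $h_A$ through $u$. So the square is a pushout.

Next we show that its nerve is a homotopy pushout. Let $Z(f)$ be the full subcategory of $T(f,g)$ spanned by $A$ and $B$, and consider the diagram
\[ \xymatrix{ NA\ar[r]\ar[d] & NZ(f)\ar[r]\ar[d] & NT(f,g)\ar[d]\\
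NA'\ar[r] & NZ(uf)\ar[r] & NT(uf,g)\ . } \]
The inclusion $A\to Z(f)$ has a right adjoint, given by $f$ on $B$, and the same holds in the lower row. So the two left horizontal maps are weak equivalences, and the left square is a homotopy pushout. The simplices of $NT(f,g)$ outside $NZ(f)$ are those with a vertex in $C$. There are no morphisms between $A$ and $C$, so these simplices lie in the full subcategory spanned by $B$ and $C$, which is the same in both rows. The right vertical map is thus a bijection between the simplices outside $NZ(f)$ and those outside $NZ(uf)$. So the right square is a pushout along a monomorphism, and the outer square is a homotopy pushout.

Finally, let $J$ be strongly connected. Objects in different parts of $T(f,g)$ never admit morphisms in both directions, so every functor $J\to T(f,g)$ lands in exactly one part. By the composition rule, a natural transformation from $x:J\to A$ to $y:J\to B$ in $T(f,g)$ is the same as a natural transformation $x\Rightarrow fy$ in $A$, and similarly for $C$. There are no other transformations between functors to different parts. In other words,
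\[ \Fun(J,T(f,g))\ =\ T(\Fun(J,f),\Fun(J,g))\ . \]
So $\Fun(J,-)$ turns our square into the square of the same kind for $\Fun(J,f)$, $\Fun(J,g)$ and $\Fun(J,u)$, to which the previous paragraph applies.
\end{proof}

\begin{con}[Cells]\label{con:cells}
Let $P_n$ be the set of non-empty chains of non-empty subsets of $[n]=\{0,\dots,n\}$, ordered by inclusion of chains. Let $Q_n\subset P_n$ consist of the chains that do not have $[n]$ as a member. The subdivision of a simplicial subset of a simplex is the nerve of its poset of non-degenerate simplices, and this nerve embeds again in a simplex. Applying this twice gives
\[ c\Sd^2\partial\Delta[n]\ =\ Q_n\ \subset\ P_n\ =\ c\Sd^2\Delta[n]\ . \]
For a small category $I$, we call the inclusion $Q_n\times I\to P_n\times I$ the \emph{cell} of type $(n,I)$.

As in \cite[Section 4]{MO}, we sort the elements of $P_n$ into three kinds: the chains $q\in Q_n$, the chains $q^+=q\cup\{[n]\}$ for $q\in Q_n$, and the one-member chain $v=\{[n]\}$. The first two kinds each form a copy of $Q_n$. The only relations between different kinds are $q\leq r^+$ for $q\leq r$, and $v\leq r^+$ for all $r$. This says that $P_n$ is the double mapping cylinder of $Q_n\xleftarrow{\Id}Q_n\to\ast$. Multiplying by $I$, we find that the cell of type $(n,I)$ is the inclusion of the first part into the double mapping cylinder of
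\[ Q_n\times I\ \xleftarrow{\ \Id\ }\ Q_n\times I\ \xrightarrow{\ \pr\ }\ I\ . \]
\end{con}

\begin{thm}\label{thm:cell}
Consider a pushout of small categories
\[ \xymatrix{ Q_n\times I\ar[r]\ar[d]_f & P_n\times I\ar[d]\\ C\ar[r] & D\ . } \]
Then $D=T(f,\pr)$, and in particular $C$ is a sieve in $D$. For every strongly connected small category $J$, the functor $N\Fun(J,-)$ takes the square to a homotopy pushout.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:cyl} to the cylinder $T(\Id,\pr)=P_n\times I$ and to $u=f$.
\end{proof}

Sieves are closed under transfinite composition, the colimit being the union. The next observation is the reason why the test categories need not be finite.

\begin{prop}\label{prop:union}
Let $C$ be the union of a non-empty chain of sieves $C_\alpha$, and let $J$ be a strongly connected small category. Then $N\Fun(J,C)$ is the union of the simplicial subsets $N\Fun(J,C_\alpha)$.
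\end{prop}

\begin{proof}
A $k$-simplex is a functor $J\times[k]\to C$. Fix an object $j$ of $J$. Every object of $J\times[k]$ maps to $(j,k)$, so the functor lands in any $C_\alpha$ that contains the image of $(j,k)$.
\end{proof}

\section{The model structure and the comparison with presheaves}\label{sec:main}

Throughout this section, $\Mc$ is a set of strongly connected small categories. We recall Schwede's adjunction between categories and simplicial presheaves on $\Mc$, and prove in Theorem \ref{thm:main} that it creates a model structure on $\cat$ and is a Quillen equivalence. The induction over cells follows a pattern that goes back to Dwyer and Kan \cite{DK}; compare the proof of \cite[Theorem 2.12]{Sch} and \cite[Proposition 2.1]{Lenz}.

\begin{defn}
A functor $\Phi$ between small categories is an \emph{$\Mc$-equivalence} if $N\Fun(I,\Phi)$ is a weak equivalence for all $I\in\Mc$. It is an \emph{$\Mc$-fibration} if $\Ex^2N\Fun(I,\Phi)$ is a Kan fibration for all $I\in\Mc$.
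\end{defn}

The second condition is what it means for $\Fun(I,\Phi)$ to be a fibration in Thomason's sense, so these are the classes defined in \cite{Sch}.

Let $\bO=\bO_\Mc$ be the simplicial category with object set $\Mc$ and with $\bO(I,J)=N\Fun(I,J)$. A \emph{module} is a simplicial functor $\bO^{\op}\to\sset$. For a simplicial set $K$ and $I\in\Mc$ we write
\[ F_IK\ =\ K\times\bO(-,I)\ . \]
By the Yoneda lemma, $F_I$ is left adjoint to evaluation at $I$. The category $\bO\Mod$ of modules has a \emph{projective model structure}, with objectwise weak equivalences and fibrations \cite[Theorem 6.1]{SS}. Its generating cofibrations are the maps $F_I\partial\Delta[n]\to F_I\Delta[n]$, which we also call cells of type $(n,I)$. Its generating acyclic cofibrations are the maps $F_I\Lambda^k[n]\to F_I\Delta[n]$.

For modules and for categories alike, a \emph{relative cell complex} is a transfinite composite of pushouts of single cells of types $(n,I)$ with $I\in\Mc$.

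\begin{con}[The adjunction]
The \emph{$\Mc$-nerve} of a small category $C$ is the module $N_\Mc C$ with values $N\Fun(I,C)$, on which $\bO$ acts by composition. If $Y$ is a module, then so is $\Ex^2Y$, with action
\[ \Ex^2Y(J)\times\bO(I,J)\ \xrightarrow{\Id\times\kappa}\ \Ex^2\big(Y(J)\times\bO(I,J)\big)\ \longrightarrow\ \Ex^2Y(I)\ ; \]
here we use that $\Ex^2$ preserves products. The map $\kappa:Y\to\Ex^2Y$ is a weak equivalence of modules. We set
\[ R\ =\ \Ex^2\circ N_\Mc\ :\ \cat\ \longrightarrow\ \bO\Mod\ . \]
So $\Phi$ is an $\Mc$-equivalence or an $\Mc$-fibration precisely when $R\Phi$ is a weak equivalence or a fibration, respectively. There are natural bijections
\[ \bO\Mod(F_IK,RC)\ \cong\ \sset(K,\Ex^2N\Fun(I,C))\ \cong\ \cat(c(\Sd^2K)\times I,C)\ . \]
Every module is a coequalizer of maps between coproducts of modules $F_IK$, and $\cat$ is cocomplete. So $R$ has a left adjoint $\Gamma$ with
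\[ \Gamma F_IK\ =\ c(\Sd^2K)\times I\ , \]
naturally in $K$. In particular, $\Gamma$ takes cells of modules to cells of categories. We write $\eta:Y\to R\Gamma Y$ for the unit.
\end{con}

Since $\Ex^2$ preserves filtered colimits and is weakly equivalent to the identity, Theorem \ref{thm:cell} and Proposition \ref{prop:union} show that $R$ takes cell attachments to objectwise homotopy pushouts, and that it preserves colimits of non-empty chains of sieves. Moreover $R\emptyset=\emptyset$, because the categories in $\Mc$ are non-empty.

\begin{prop}\label{prop:compare}
Let $X\to Y$ be a relative cell complex of modules, and let
\[ \xymatrix{ \Gamma X\ar[r]\ar[d] & \Gamma Y\ar[d]\\ C\ar[r] & D } \]
be a pushout of categories. If the adjoint $X\to RC$ of the left vertical functor is a weak equivalence, then so is the adjoint $Y\to RD$ of the right vertical functor.
\end{prop}

For $X=\emptyset$ and $C=\emptyset$, this says that $\eta$ is a weak equivalence at every cell complex.

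\begin{proof}
Call a type $(n,I)$ \emph{good} if $\eta$ is a weak equivalence at both $F_I\partial\Delta[n]$ and $F_I\Delta[n]$.

\emph{Step 1: the proposition holds if all cells of $X\to Y$ have good type.}
Let $(Y_\alpha)$ be the cell filtration, with $Y_0=X$, and put $D_\alpha=C\cup_{\Gamma X}\Gamma Y_\alpha$. Since $\Gamma$ preserves colimits, $(D_\alpha)$ is a cell filtration of $C\to D$, and hence a chain of sieves. We show by transfinite induction that $Y_\alpha\to RD_\alpha$ is a weak equivalence. For $\alpha=0$ this is the hypothesis. At a limit ordinal, the map is the filtered colimit of the previous ones. At a successor, adjunction provides a map from the left square to the right square:
\[ \xymatrix{ F_I\partial\Delta[n]\ar[r]\ar[d] & F_I\Delta[n]\ar[d] & R(Q_n\times I)\ar[r]\ar[d] & R(P_n\times I)\ar[d]\\
Y_\alpha\ar[r] & Y_{\alpha+1} & RD_\alpha\ar[r] & RD_{\alpha+1} } \]
Objectwise, the left square is a pushout along a monomorphism, and the right square is a homotopy pushout by Theorem \ref{thm:cell}. The maps at the upper corners are units, so they are weak equivalences by goodness. The map at the lower left corner is a weak equivalence by induction. The gluing lemma now shows that $Y_{\alpha+1}\to RD_{\alpha+1}$ is a weak equivalence.

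\emph{Step 2: every type is good.}
At $F_I\Delta[0]=\bO(-,I)$, the unit is the weak equivalence $\kappa:\bO(-,I)\to\Ex^2\bO(-,I)$, since both maps send the vertex $\Id_I$ to itself. The functor $\Gamma$ takes the weak equivalence $F_I\Delta[n]\to F_I\Delta[0]$ to the projection $P_n\times I\to I$. The inequalities $p\leq p\cup\{[n]\}\geq v$ in $P_n$ show that this projection has an inverse up to a zigzag of natural transformations, so it is an $\Mc$-equivalence. By naturality, $\eta$ is a weak equivalence at $F_I\Delta[n]$ for all $n$.

The module $F_I\partial\Delta[n]$ is a cell complex with cells of types $(m,I)$ for $m<n$. By induction on $n$ these types are good. So Step 1, with $X=\emptyset$ and $C=\emptyset$, shows that $\eta$ is a weak equivalence at $F_I\partial\Delta[n]$.
\end{proof}

We use Kan's transfer theorem in the following form \cite[Theorem 11.3.2]{Hir}. Let $L$ be a functor from a cofibrantly generated model category to a locally presentable category, with right adjoint $U$. Suppose that $U$ sends to a weak equivalence every transfinite composite of pushouts of maps $Lh$, where $h$ runs through the generating acyclic cofibrations. Then the target of $L$ has a model structure whose weak equivalences and fibrations are the maps that $U$ takes to weak equivalences and fibrations. It is cofibrantly generated by the images under $L$ of the two generating sets.

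The next theorem combines Theorems 1.12 and 2.12 of \cite{Sch}. They are proved there for finite test categories; the general case is sketched in \cite[Remark 2.14]{Sch}.

\begin{thm}[Schwede]\label{thm:main}
Let $\Mc$ be a set of strongly connected small categories. The $\Mc$-equivalences and $\Mc$-fibrations are the weak equivalences and fibrations of a proper, cofibrantly generated model structure on $\cat$. The cells $Q_n\times I\to P_n\times I$, for $n\geq0$ and $I\in\Mc$, are generating cofibrations. The adjunction
\[ \Gamma\ :\ \bO_\Mc\Mod\ \rightleftarrows\ \cat\ :\ \Ex^2\circ N_\Mc \]
is a Quillen equivalence between the projective model structure and this model structure.
\end{thm}

\begin{proof}
\emph{Existence.}
Let $h:F_I\Lambda^k[n]\to F_I\Delta[n]$ be a generating acyclic cofibration, and let $i:C\to D$ be the pushout of $\Gamma h$ along a functor $a:\Gamma F_I\Lambda^k[n]\to C$. A simplex arises from a horn by attaching two simplices, so $h$ and $i$ are relative cell complexes. In particular, $i$ is the inclusion of a sieve.

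Let $RC\to Y$ be the pushout of $h$ along the adjoint of $a$. This is a relative cell complex and a weak equivalence. Since $a$ factors through the counit $\Gamma RC\to C$, we have $D=C\cup_{\Gamma RC}\Gamma Y$. Proposition \ref{prop:compare}, applied to the identity of $RC$, shows that $Y\to RD$ is a weak equivalence. The composite $RC\to Y\to RD$ is $Ri$, so $Ri$ is a weak equivalence.

Since $R$ preserves colimits of chains of sieves, it also takes every transfinite composite of such functors $i$ to a weak equivalence. As $\cat$ is locally presentable, the transfer theorem provides the model structure, and $(\Gamma,R)$ is a Quillen pair.

\emph{Quillen equivalence.}
A cofibrant module $Y$ is a retract of a cell complex, so $\eta:Y\to R\Gamma Y$ is a weak equivalence by Proposition \ref{prop:compare}. Hence a functor $\Phi:\Gamma Y\to C$ is an $\Mc$-equivalence if and only if its adjoint $R\Phi\circ\eta$ is a weak equivalence. So the Quillen pair is a Quillen equivalence.

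\emph{Properness.}
Right properness is inherited from simplicial sets, because $R$ preserves pullbacks and fibrations, and preserves and detects weak equivalences.

For left properness, let $u:C\to C'$ be an $\Mc$-equivalence and $C\to D$ a cofibration. The latter is a retract under $C$ of a relative cell complex, so we may assume that it has a cell filtration $(D_\alpha)$. We show by induction that $u_\alpha:D_\alpha\to C'\cup_CD_\alpha$ is an $\Mc$-equivalence. If $D_{\alpha+1}=T(f,\pr)$, then $u_{\alpha+1}$ is the functor $T(f,\pr)\to T(u_\alpha f,\pr)$, so the successor step follows from Proposition \ref{prop:cyl}. Sources and targets of the $u_\alpha$ form chains of sieves, so the limit step follows from Proposition \ref{prop:union}.
\end{proof}

For $\Mc=\{\ast\}$, Theorem \ref{thm:main} is Thomason's theorem \cite{Th80}, including properness and the Quillen equivalence with $\sset$.

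\begin{rem}
Read literally, the definition in \cite{Sch} makes the empty category strongly connected. Adding it to $\Mc$ changes neither the $\Mc$-equivalences nor the $\Mc$-fibrations, so the model structure exists in that case too. For the Quillen equivalence it must be excluded: if $\Mc=\{\emptyset\}$, then every functor is an $\Mc$-equivalence, while $\bO_\Mc\Mod=\sset$.
\end{rem}

Schwede's Theorem 1.12 contains one further assertion, which played no role above but is also visible from the mapping cones. A \emph{Dwyer map} is the inclusion of a sieve $C\subset D$ for which there is a cosieve $W\supset C$ of $D$ such that $C\to W$ has a right adjoint.

\begin{prop}
Every cofibration in the model structure of Theorem \ref{thm:main} is a retract of a Dwyer map.
\end{prop}

\begin{proof}
It suffices to show that a relative cell complex $C\to D$, with filtration $(D_\alpha)$, is a Dwyer map. We know that $C$ is a sieve. We claim that for every object $d$, the restriction of $D(-,d)$ to $C$ is empty or representable. This is clear for $d\in C$. Otherwise $d$ first appears in some $D_{\alpha+1}=T(f,\pr)$. The restriction of $D(-,d)$ to $D_\alpha$ is then either empty or represented by $f(d)\in D_\alpha$, and the claim follows by induction on $\alpha$. The objects with non-empty restriction form a cosieve $W\supset C$, and the representing objects define a right adjoint to $C\to W$.
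\end{proof}

\section{Orbispaces and complexes of groups}\label{sec:groups}

We now take finite groups as test categories. This yields the comparison with orbispaces and the description of the cofibrant categories, which are Theorems 3.3, 3.6 and 3.20 of \cite{Sch}.

\medskip

For a group $G$, let $BG$ be the category with one object whose endomorphisms form $G$. It is strongly connected, and $\Fun(BG,C)$ is the category $GC$ of $G$-objects in $C$. Let $\Mc$ contain one category $BG$ for each isomorphism class of finite groups. The $\Mc$-equivalences and $\Mc$-fibrations are then called \emph{global equivalences} and \emph{global fibrations}. We write $\bO_{\gl}$ and $N_{\gl}$ for $\bO_\Mc$ and $N_\Mc$, and $\bO_{\gl}$-modules are called \emph{orbispaces}. Using all finite groups instead of representatives gives an equivalent category of modules. These are the simplicial version of the orbispaces of \cite{GH} with finite isotropy groups, see \cite[Remark 3.7]{Sch}. Theorem \ref{thm:main} becomes:

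\begin{thm}[Schwede]\label{thm:global}
There is a proper, cofibrantly generated model structure on $\cat$ whose weak equivalences and fibrations are the global equivalences and global fibrations. The functor $\Ex^2\circ N_{\gl}$ is a right Quillen equivalence from this model category to the projective model category of orbispaces. \qed
\end{thm}

A \emph{complex of groups} is a strictly unital pseudofunctor from a poset to the full 2-subcategory of $\cat$ spanned by the categories $BG$. Its \emph{associated category} is the covariant Grothendieck construction. This is the variant of Haefliger's notion \cite{Hae} used in \cite{Sch}, in which the transition homomorphisms need not be injective.

\begin{thm}[Schwede]
If $C$ is cofibrant in the model structure of Theorem \ref{thm:global}, then $C^{\op}$ is isomorphic to the category associated with a complex of finite groups.
\end{thm}

\begin{proof}
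As in \cite{Sch}, we consider two conditions on a category $C$.
\begin{itemize}
\item[(a)] Two objects that admit morphisms in both directions are equal.
\item[(b)] For every morphism $\varphi:x\to y$, the map $\End(x)\to C(x,y)$, $\omega\mapsto\varphi\omega$, is a bijection of finite sets.
\end{itemize}
They hold for the empty category, and they pass to retracts and to unions of chains of full subcategories. They also pass from $C$ to $T(f,\pr)$, for any functor $f:Q_n\times BG\to C$ with $G$ finite. Indeed, they hold in each of the three parts $C$, $Q_n\times BG$ and $BG$. Morphisms between different parts point into the middle one, which gives (a). For $x$ in an outer part and $y$ in the middle part, the right $\End(x)$-set of morphisms $x\to y$ is $C(x,f(y))$ or $G$, which gives (b). By Theorem \ref{thm:cell}, every cofibrant category $C$ therefore satisfies (a) and (b).

Put $E=C^{\op}$. By (a), the existence of a morphism is a partial order on the objects of $E$; let $\pi:E\to P$ be the projection to this poset. By (b), each $E(z,z)$ is a finite group that acts freely and transitively on every non-empty $E(x,z)$. For $\varphi\in E(x,y)$ and $y\leq z$, precomposition $E(y,z)\to E(x,z)$ with $\varphi$ is an equivariant map between two such sets, hence a bijection. So every morphism of $E$ is $\pi$-cocartesian, and $\pi$ is a Grothendieck opfibration whose fibers are the categories $B(E(z,z))$. Every opfibration is isomorphic to the Grothendieck construction of a strictly unital pseudofunctor whose values are its fibers \cite[Expos\'e VI, \S\S7--8]{SGA}, and this completes the proof.
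\end{proof}

\end{document}
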